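# Source Coding with a Side Information "Vending Machine" at the Encoder Is Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lossy source coding when actions determine the side information seen by the decoder. Permuter and Weissman found a single-letter rate distortion cost function for actions taken by the decoder, and left open the case of actions taken by the encoder. We show that the latter has no computable characterization. For a uniform memoryless source, a memoryless channel, finite alphabets and no cost, it is undecidable whether the required rate is zero or at least a prescribed number of bits. This holds whether or not the encoder sees the side information. Consequently there is no finite-letter formula and no computable constant-gap approximation. We also extend the decoder-side formula to systems in which both ends act, when the encoder's action is visible to the decoder or the channel is deterministic.

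## I. Introduction

Wyner and Ziv [2] determined the rate needed to describe a source to a decoder that holds side information (S.I.). Permuter and Weissman [1] let the system buy its S.I. from a "vending machine", a memoryless channel $P_{Y|X,A}$ driven by the source symbol and an action. Their main theorem states that, when the decoder chooses the actions, the optimal rate is

$$\min\,[\,I(X;A)+I(X;U|Y,A)\,]\tag{1}$$

under the distortion and cost constraints. This formula is exact, and adapting the actions to past S.I. does not lower it [3]. But does it have a counterpart when the encoder chooses the actions? The lossless, Gaussian and Markov cases were solved in [1], and the general case was named there as the main open question.

The first scenario we treat is this one, and the answer is negative. In Section II we turn any Turing machine into a vending machine problem. Its rate is zero if the machine halts, and as large as we wish otherwise. The same instance works whether or not the encoder observes the S.I. The idea is to design a channel on which every good code, linear or not, must in effect permute the source symbols. The distortion measure then checks relations among these permutations.

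In the second scenario both ends act. In Section III we prove a single-letter formula that contains (1), under either of two conditions on the channel. The instances of Section II show that natural relaxations of these conditions already lead to uncomputability. Section IV summarizes and lists open questions.

Encoder actions were studied further in [4], for lossless reconstruction at several decoders. With no index, the problem is that of conveying a channel state known noncausally to the transmitter. This was solved for the Gaussian channel in [5], and the causal version was solved in [6]. The natural achievable rate comes from Gel'fand–Pinsker coding [7] and hybrid coding [8]. Körner [9] proposed computability as the test of a single-letter characterization. Uncomputability is known for channels with memory [10]. Exact solvability of network coding problems is undecidable, by encodings of group relations [11], [12]. For memoryless broadcast channels, Marton's bound was recently shown to be suboptimal [13]. We know of no earlier uncomputability result for the rate distortion function of a memoryless point-to-point system.

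Our one deep ingredient is the undecidability theorem of Bowen, Chapman, Lubotzky and Vidick [14], [15], which builds on $\mathrm{MIP}^*=\mathrm{RE}$ [16]. We also borrow the Fourier analysis of Håstad's three-query test [17].

## II. Side Information Vending Machine at the Encoder

All alphabets are finite and logarithms are to base 2.

### A. The Setup

An *instance* consists of a source $P_X$, a channel $P_{Y|X,A}$, a distortion measure $\rho$ and a cost $\Lambda$. As in [1], a scheme of blocklength $n$ and rate $R$ operates as follows.

- The encoder sees $X^n$, i.i.d. $\sim P_X$, and chooses $A^n=f(X^n)$.
- The S.I. $Y^n$ is the output of the memoryless channel with input $(X^n,A^n)$.
- The encoder sends an index $T\in\{1,\dots,2^{nR}\}$. It is a function of $X^n$ (*open switch*) or of $(X^n,Y^n)$ (*closed switch*).
- The decoder forms $\hat X^n$ from $(T,Y^n)$.

A triple $(R,D,C)$ is achievable if, for every $\epsilon'>0$ and all large $n$, some scheme of rate $R+\epsilon'$ has expected per-letter distortion at most $D+\epsilon'$ and cost at most $C+\epsilon'$. The infimum of such $R$ is $R_e(D,C)$. When $\Lambda\equiv0$ we write $R_e(D)$.

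### B. The Rate Distortion Cost Tradeoff

**Theorem 1.** *There is an algorithm that, given a Turing machine $M$ and a positive integer $R_0$, outputs a rational $\delta>0$ and an instance with $P_X$ uniform, $P_{Y|X,A}$ rational, $\rho\in\{0,1\}$ and $\Lambda\equiv0$, such that the following hold for both positions of the switch.*

1. *If $M$ halts, then $R_e(0)=0$, and no index is needed.*
2. *If $M$ does not halt, then $R_0\le R_e(\delta)<\infty$.*

By a *finite-letter formula* we mean a minimum over distributions on specified finite alphabets, subject to finitely many weak inequalities. The objective and the constraints are built from probabilities, entropies and rational constants by sums, products and maxima. This covers Markov conditions, any finite number of auxiliary variables with cardinality bounds, and any finite number of letters.

**Corollary 1.** *For either position of the switch:*

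1. *No algorithm approximates $R_e(D)$ within a fixed additive constant or a fixed factor.*
2. *No algorithm produces, for every rational instance and rational $D$, a finite-letter formula equal to $R_e(D)$.*
3. *The least distortion achievable with no index is not computable.*

*Proof:* An algorithm as in item 1 or 3 would decide the halting problem. For item 2, suppose a finite-letter formula has positive value. Then every distribution has a neighborhood on which the objective is positive or some constraint fails. By compactness, a sufficiently fine grid certifies this. We could therefore enumerate the machines that do not halt, which is impossible. ∎

### C. Systems of Permutations

We use the following result.

**Fact** ([14, Sec. 7], with [15]). *From $M$ one can compute a finite set of letters, a finite set $\mathcal W$ of words in these letters and their inverses, a family $\mathcal P$ of subsets of $\mathcal W$, and a rational $\lambda>0$ with the following property. Assign to each letter a permutation of a finite set, and say that a point passes if the set of words of $\mathcal W$ fixing it belongs to $\mathcal P$. If $M$ halts, the fraction of passing points can be made arbitrarily close to 1. Otherwise it never exceeds $1-\lambda$.*

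In [14] this is stated for a test that draws one of finitely many such conditions at random, and whose sofic value is either 1 or at most $1-\lambda$. Imposing all conditions of positive probability at once gives the form above.

We need a normal form. A *system* consists of:

- a finite set $\mathcal G$ of *generators*;
- a list of *relations* $(s_1,\dots,s_\ell)$, each made of $\ell\in\{2,3\}$ distinct generators, such that every generator occurs in some relation;
- a nonempty family $\mathcal K$ of subsets of $\mathcal G\times\mathbb Z_2$.

Let $\Omega=\{1,\dots,n\}\times\mathbb Z_2$. Its elements are called *sites*, and $\omega+i$ denotes addition in the second coordinate. An *assignment* gives each generator $s$ a permutation $\sigma_s$ of $\Omega$, for some $n$. A site $\omega$ is *good* if

- $\sigma_{s_\ell}\cdots\sigma_{s_1}\omega=\omega$ for every relation, and
- for some $K\in\mathcal K$, we have $\sigma_s\omega=\omega+i$ for all $(s,i)\in K$.

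Other sites are *bad*.

**Lemma 1.** *From $M$ one can compute a system and a rational $\gamma>0$ such that:*

1. *If $M$ halts, there are assignments that satisfy all relations at all sites and have an arbitrarily small fraction of bad sites.*
2. *Otherwise, every assignment has a fraction at least $\gamma$ of bad sites.*

*Proof:* Words act from right to left, and we may assume that they are nonempty. We first remove the requirements that a word *not* fix a point. Add letters $\iota$ and $\alpha_{w,j}$, for $w\in\mathcal W$ and $j=1,2,3$, and put $w_j=\alpha_{w,j}^{-1}\,\iota\,\alpha_{w,j}\,w$. Consider the following condition at $\omega$.

$(*)$ $\sigma_\iota\omega=\omega+1$, and there is $\mathcal U\in\mathcal P$ such that each $w\in\mathcal U$ fixes $\omega$, and for each $w\in\mathcal W\setminus\mathcal U$ some $w_j$ fixes $\omega$.

Given permutations of $\{1,\dots,n\}$ for the original letters, let them act on the first coordinate of $\Omega$, and set $\sigma_\iota\omega=\omega+1$. The edges $\{\omega,\sigma_w\omega\}$ with $\sigma_w\omega\ne\omega$ form a graph of maximum degree at most two, so they split into three matchings. Extend the $j$th to a perfect matching, and let $\alpha_{w,j}$ carry it onto the matching $\{\{\omega,\omega+1\}\}$. Then $(*)$ holds at every passing point.

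Conversely, suppose $(*)$ fails on a fraction $\beta$ of $\Omega$. If $w$ and $w_j$ both fix $\omega$, then $\iota$ fixes the image of $\omega$ under $\alpha_{w,j}$, so $(*)$ fails at that image. Hence all but a fraction $(1+3|\mathcal W|)\beta$ of the points pass.

Next we replace words by generators. The generators are the letters, their formal inverses, and two symbols $[u],[u]'$ for each nonempty suffix $u$ of a word in $(*)$. The relations are:

- $(a,a^{-1})$ for each letter $a$, and $([u],[u]')$ for each $u$;
- $(a,[u]')$ if $u=a$ has length one;
- $([u_0],a,[u]')$ if $u=au_0$, with $a$ of length one and $u_0$ nonempty.

For each $\mathcal U\in\mathcal P$, put into $\mathcal K$ every set consisting of $([\iota],1)$, of $([w],0)$ for all $w\in\mathcal U$, and of one $([w_j],0)$ for each $w\notin\mathcal U$. To make $\mathcal K$ nonempty, also include $\mathcal G\times\mathbb Z_2$, which no site satisfies.

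Setting $\sigma_{[u]}=\sigma_u$ and $\sigma_{[u]'}=\sigma_u^{-1}$ proves item 1. For item 2, suppose a fraction $\beta$ of the sites is bad. Hamming distance between permutations is invariant under multiplication on either side. By induction, $\sigma_{[u]}$ therefore differs from $\sigma_u$ on a fraction at most $3|u|\beta$. So $(*)$ fails on a fraction at most $(1+3\sum|u|)\beta$, where the sum is over the words in $(*)$. Take $\gamma=\lambda/[(1+3|\mathcal W|)(1+3\sum|u|)]$. ∎

### D. A Vender that Tests Permutations

Fix the system of Lemma 1, and let $r$ be its number of relations. A *port* is a position in a relation. Number the ports $1,\dots,m$, so that $r\le m/2$ and $|\mathcal G|\le m$. Let $s(p)$ be the generator at port $p$, and let $p^+$ be the cyclically next port of the same relation. Let $p_s$ be the largest port with generator $s$.

Let $t\ge\max(2m,R_0)$ be an integer, to be fixed at the end of the proof. Put

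$$\epsilon=1/t,\qquad d_p=t^{p+1},\qquad \kappa_p=t^{m+3-p},\qquad k_p=2^{\kappa_p},\qquad \delta=t^{-(m+3)}.$$

Let $q$ be the least prime above $2^{t^{m+5}}$. These choices give

$$r+m+\sum_{u<p}d_u\le2\epsilon d_p,\qquad \sum_{u>p}\kappa_u\le2\epsilon\kappa_p,\qquad 1+\log d_p\le\epsilon\kappa_p,\tag{2}$$

$$\max(d_p\kappa_p,\ m\kappa_1,\ t)\le\epsilon\log q.\tag{3}$$

For $0\le e<k_p$, let $v_p(e)=(1,e,\dots,e^{d_p-1})\in\mathbb F_q^{d_p}$. Any $d_p$ distinct vectors of this form are linearly independent. Thus later ports have larger dimension but fewer directions $v_p(e)$.

One letter of the instance consists of two sites, so a block of length $n$ is indexed by $\Omega$. Put $N=2n$. At each site $\omega$ we have the following.

- **Source.** A symbol $W_\theta(\omega)\in\mathbb F_q$ for each relation $\theta$, and a vector $X_p(\omega)\in\mathbb F_q^{d_p}$ for each port. All are independent and uniform. The first coordinate of $X_p(\omega)$ is denoted $c_p(\omega)$.
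- **Action.** A vector $A_p(\omega)\in\mathbb F_q^{d_p}$ for each port.
- **Side information.** The channel draws independent uniform labels $Z_s(\omega)\in\{0,\dots,k_1-1\}$, for $s\in\mathcal G$. With $e_p=Z_{s(p)}\bmod k_p$, it outputs these labels and the vectors
$$Y_p(\omega)=A_p(\omega)-c_{p^+}(\omega)\,v_p(e_p(\omega)).\tag{4}$$
- **Reconstruction.** The decoder makes *choices*: labels $B_s(\omega)\in\{0,\dots,k_1-1\}$ for $s\in\mathcal G$, and a set $K(\omega)\in\mathcal K$. With $b_p=B_{s(p)}\bmod k_p$, it then reports *values* for
  - $W_\theta(\omega)$, for every $\theta$;
  - $L_p(\omega)=X_p(\omega)-c_p(\omega)\,v_p(b_p(\omega))$, for every $p$;
  - $c_p(\omega)-c_{p^+}(\omega+i)$ with $p=p_s$, for every $(s,i)\in K(\omega)$.

The distortion of a letter is 0 if all values at both of its sites are correct, and 1 otherwise. Knowing $L_p(\omega)$ means knowing the line through $X_p(\omega)$ in the direction that the decoder chose. Sending the whole source gives zero distortion, so $R_e(0)<\infty$.

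### E. Proof of Theorem 1

**Achievability:** Suppose $M$ halts. Take an assignment that satisfies all relations and has a fraction $\beta$ of bad sites. The encoder sets

$$A_p(\sigma_{s(p)}\omega)=X_p(\omega),$$

except that at the first port of each relation $\theta$ it adds $W_\theta(\omega)$ to the first coordinate. It sends no index.

Let $\theta=(s_1,\dots,s_\ell)$ have ports $p_1,\dots,p_\ell$. Put $\omega_1=\omega$ and $\omega_{j+1}=\sigma_{s_j}\omega_j$, so that $\omega_{\ell+1}=\omega$. The first coordinate of $Y_{p_j}(\omega_{j+1})$ is $c_{p_j}(\omega_j)-c_{p_j^+}(\omega_{j+1})$, plus $W_\theta(\omega)$ when $j=1$. The sum over $j$ telescopes to $W_\theta(\omega)$.

The decoder removes these symbols and chooses $B_s(\omega)=Z_s(\sigma_s\omega)$. It now knows

$$X_p(\omega)-c_{p^+}(\sigma_{s(p)}\omega)\,v_p(b_p(\omega))$$

for all $p$ and $\omega$. This vector lies on the required line, and so determines $L_p(\omega)$. Its first coordinate is $c_p(\omega)-c_{p^+}(\sigma_{s(p)}\omega)$. At a good site, the decoder can therefore choose $K(\omega)$ and report all the required differences.

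The distortion is at most $2\beta$. Repeating the block handles all large blocklengths, and $\beta$ is arbitrarily small. Hence $R_e(0)=0$.

**Converse:** Suppose $R_e(\delta)<R_0$ for one of the two switch positions. Fix a scheme of rate at most $t$ and distortion at most $2\delta$. We will construct an assignment whose fraction of bad sites is $O(m^2/t)$. Throughout, $O(\cdot)$ hides only absolute constants, and $\eta=m/t$.

Symbols without a site argument denote whole blocks. Thus $X$ is the source, $Z$ is the collection of channel labels, and $Y$ is the S.I., which includes $Z$. For either switch position, every variable of the scheme is a function of $(X,Z)$. Write

$$h(\cdot)=\frac{H(\cdot)}{N\log q}.$$

By (3), we have $h(T)\le\epsilon$ and $h(Z)\le\epsilon$, and $h(S)\le\epsilon$ for every random set $S\subseteq\Omega$.

Let $X^*$ be the reconstruction with the decoder's choices kept and all its values corrected. Fano's inequality gives $H(X^*|\hat X)\le n+2\delta n\log|\mathcal X|$, where $\log|\mathcal X|\le4t^{m+1}\log q$. Also, $Z$ is independent of $X$, and the rest of $Y$ consists of $N\sum_pd_p$ field elements. Hence

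$$h(X^*|Y)\le3\epsilon,\qquad h(X|Y)\ge r.\tag{5}$$

*Step 1: Locating the uncertainty.* For a port $p$, let $Z^-$ denote the labels of all generators other than $s(p)$.

**Lemma 2.** *Let $J$ be a function of $(X,Z)$, and let $V$ be a function of $(X,J)$. Then*

$$h(c_{p^+}|Y,V)\le\frac{h(X|V)}{d_p}+\frac{H(J|X,Z^-)}{N\kappa_p}+2\epsilon.$$

*Proof:* Write $d=d_p$ and $\kappa=\kappa_p$. Let $Q=(A_p,c_{p^+})$, which is a function of $X$ with values in $(\mathbb F_q^{d+1})^\Omega$. Given $(X,Z^-,J)$, draw $\mathbf e=(e^1,\dots,e^d)$ as independent copies of $e_p$. By (3), $h(\mathbf e)\le\epsilon$.

Let $\mathcal V_j$ be the direct sum, over the sites $\omega$, of the lines spanned by $(v_p(e^j(\omega)),1)$. Given $e_p$, the output (4) is equivalent to $Q$ modulo the subspace built in this way from $e_p$. Since $(X,V,e^j)$ has the law of $(X,V,e_p)$,

$$h(c_{p^+}|Y,V)\le h(Q\mid Q\bmod\mathcal V_j,\ V,\mathbf e)+\epsilon.\tag{6}$$

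Let $\pi_j$ be the expected fraction of sites at which $e^j$ repeats a value of one of $e^1,\dots,e^{j-1}$. Describing these sites and their values first, we get

$$N\kappa-H(J|X,Z^-)\le H(e^j|X,Z^-,J,e^1,\dots,e^{j-1})\le N[1+\log d+(1-\pi_j)\kappa].$$

By (2),

$$\pi_j\le\frac{H(J|X,Z^-)}{N\kappa}+\epsilon.\tag{7}$$

Now condition on a value of $(V,\mathbf e)$. Put $Q_0=Q$ and $Q_j=Q\bmod(\mathcal V_1+\dots+\mathcal V_j)$. Since $Q_j$ is a function of $Q_{j-1}$, and also of $Q\bmod\mathcal V_j$,

$$\begin{aligned}H(Q_{j-1})-H(Q_j)&\ge H(Q_{j-1}\mid Q\bmod\mathcal V_j)\\&\ge H(Q\mid Q\bmod\mathcal V_j)-\dim\big(\mathcal V_j\cap(\mathcal V_1+\dots+\mathcal V_{j-1})\big)\log q.\end{aligned}$$

By the independence of the vectors $v_p(e)$, this dimension equals the number of sites at which $e^j$ repeats a value. Summing over $j$ and averaging gives

$$h(X|V)\ge h(Q|V,\mathbf e)\ge\sum_{j=1}^d\big[h(Q\mid Q\bmod\mathcal V_j,\ V,\mathbf e)-\pi_j\big].$$

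Together with (6) and (7), this proves the lemma. ∎

We apply the lemma twice. First take $J=(b_u)_{u>p}$ and $V=(J,X_p,(L_u)_{u>p})$. Then take $J=(b_u)_{u\ge p}$ and $V=(J,(L_u)_{u\ge p})$. In both cases $h(X|V)\le2\epsilon d_p$ by (2), because $b_u$ and $L_u$ leave only one field element of $X_u$ unknown per site. The first $V$ is a function of $(X^*,c_p)$, and the second is a function of $X^*$. Bounding the entropy of $(b_u)_{u>p}$ by (2), we obtain

$$h(c_{p^+}|Y,X^*,c_p)\le6\epsilon,\tag{8}$$

$$h(c_{p^+}|Y,X^*)\le\frac{H(b_p|X,Z^-)}{N\kappa_p}+6\epsilon.\tag{9}$$

For a relation $\theta$, let $c_\theta=(c_p)_{p\in\theta}$ and $O_\theta=(Y,X^*,(c_u)_{u\notin\theta})$. Going around $\theta$ with (8) gives $h(c_\theta|Y,X^*,c_p)\le12\epsilon$ for each $p\in\theta$. In particular, $h(c_\theta|Y,X^*)\le1+12\epsilon$.

On the other hand, $X^*$ and all the $c_p$ together determine $X$. So by (5), the joint normalized entropy of the $c_p$ given $(Y,X^*)$ is at least $r-3\epsilon$. Subtracting the contributions of the other $r-1$ relations, we find

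$$h(c_p|O_\theta)\ge r-3\epsilon-(r-1)(1+12\epsilon)-12\epsilon\ge1-8\eta\qquad(p\in\theta).\tag{10}$$

*Step 2: Comparing subsets.* For a random set $S\subseteq\Omega$, put $\|S\|=E|S|/N$. Let $c_p[S]$ denote the set $S$ together with the values of $c_p$ on it. For ports $u,p$ of the same relation $\theta$, write

$$(u,S)\to(p,S')\quad\text{if}\quad h(c_p[S']\mid c_u[S],O_\theta)=O(\eta).$$

The sets may depend arbitrarily on everything else. We use the following rules, with a bounded number of applications in each derivation.

- (a) The relation $\to$ is transitive.
- (b) If $(u,S_j)\to(p,S_j')$ for $j=1,2$, then $(u,S_1\cup S_2)\to(p,S_1'\cup S_2')$.
- (c) If $(u,S)\to(p,S')$ and $\|S''\setminus S'\|=O(\eta)$, then $(u,S)\to(p,S'')$.
- (d) If $(u,S)\to(p,S')$, then $\|S'\|\le\|S\|+O(\eta)$.

Rules (a)–(c) follow from the chain rule, since specifying a set costs at most $\epsilon$. Rule (d) follows from (10):

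$$1-8\eta\le h(c_u[S])+h(c_p[S']\mid c_u[S],O_\theta)+h(c_p\mid c_p[S'])\le\|S\|+O(\eta)+1-\|S'\|.$$

*Step 3: Resampling the channel.* Let $\tilde Z$ be an independent copy of $Z$, and put $\xi=(X,Z,\tilde Z)$. Call a random set *fresh* if it is uniform over the subsets of $\Omega$ and independent of $\xi$.

Fix a generator $s$. Given $S\subseteq\Omega$, replace $Z_s$ by $\tilde Z_s$ on $S$, and rerun the scheme with the same source. Let $\Phi(S)$ be the set of sites at which $b_{p_s}$ changes. It is a function of $(\xi,S)$. We claim that, for fresh $S$ and every port $p$ with $s(p)=s$,

$$(p^+,S)\to(p,\Phi(S)).\tag{11}$$

Let $\theta$ be the relation containing $p$, and mark the variables of the second run by primes. The actions are the same in both runs. By (4), the vectors $Y_u'$ and $Y_u$ can differ only when $s(u)=s$, and only on $S$. The difference is determined by the labels and by $c_{u^+}$. Every such port $u\ne p$ lies outside $\theta$, because a relation has distinct generators. Hence $Y'$ is a function of $(O_\theta,c_{p^+}[S],\tilde Z)$.

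The second run has the same law as the first. Thus (5) gives

$$h(X^{*\prime}\mid O_\theta,c_{p^+}[S])\le h(\tilde Z)+h(X^{*\prime}|Y')\le4\epsilon.$$

The pair $(X^*,X^{*\prime})$ determines $\Phi(S)$. On $\Phi(S)$ we have $b_p'\ne b_p$, since $k_{p_s}$ divides $k_p$. There the identity $L_p-L_p'=c_p\,(v_p(b_p')-v_p(b_p))$ determines $c_p$. This proves (11).

We also claim that, for fresh $S$,

$$\|\Omega\setminus(\Phi(S)\cup\Phi(S^c))\|=O(\eta).\tag{12}$$

Take $p=p_s$, and let $b',b''$ be the values of $b_p$ after resampling on $S$ and on $S^c$. These two runs use disjoint entries of $(Z_s,\tilde Z_s)$. So, given $(X,Z^-)$, the variables $b'$ and $b''$ are independent copies of $b_p$. Let $\pi$ be the expected fraction of sites at which they agree. By (9) and (10),

$$(1-O(\eta))N\kappa_p\le H(b_p|X,Z^-)=H(b'|b'',X,Z^-)\le N[1+(1-\pi)\kappa_p].$$

Thus $\pi=O(\eta)$. At a site outside both $\Phi(S)$ and $\Phi(S^c)$ we have $b'=b_p=b''$, which proves (12).

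*Step 4: Extracting a permutation.* We now apply the test of [17]. Let $S_1,S_2$ be uniform random sets, and let $F$ contain each site independently with probability $1/4$. Take $S_1,S_2,F,\xi$ mutually independent, and put $S_3=S_1\triangle S_2\triangle F$. Each $S_j$ is fresh, and $\|S_1\cup S_2\cup S_3\|=13/16$. By (11), (b) and (d),

$$\Big\|\Omega\setminus\bigcup_{j=1}^3\Phi(S_j)\Big\|\ge\frac3{16}-O(\eta).\tag{13}$$

Fix $\xi$ and a site $\omega$. Put $g(S)=1$ if $\omega\notin\Phi(S)$, and $g(S)=-1$ otherwise. Expand

$$g(S)=\sum_{U\subseteq\Omega}\hat g(U)(-1)^{|U\cap S|}.$$

The sets $S_j$ are pairwise independent. Hence the probability that $\omega$ lies in no $\Phi(S_j)$ is

$$E\prod_{j=1}^3\frac{1+g(S_j)}2=\frac18\Big[(1+\hat g(\emptyset))^3+\sum_{U\ne\emptyset}2^{-|U|}\hat g(U)^3\Big].\tag{14}$$

Let $\nu=P(g(S)=g(S^c)=1)$ for uniform $S$. Then $\hat g(\emptyset)\le\nu$, so the first term in the brackets is at most $1+7\nu$.

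Let $\mu$ be the largest of the coefficients $\hat g(\{\omega'\})$, and let $\tau(\omega)$ be the first site $\omega'$ attaining it. By Parseval's identity, the sum in (14) is at most

$$\max(\mu/2,\,1/4)\le\tfrac12-\tfrac18(1-\mu).$$

So (14) is at most $\frac3{16}+\frac78\nu-\frac1{64}(1-\mu)$.

Now average over $\xi$ and $\omega$. By (12), the average of $\nu$ is $O(\eta)$. By (13), the average of $1-\mu$ is then $O(\eta)$ as well. Since $(1-\mu)/2$ is the probability that $\omega\in\Phi(S)\triangle\tau^{-1}S$, rule (c) turns (11) into

$$(p^+,S)\to(p,\tau^{-1}S)\qquad\text{for fresh }S\text{ and }s(p)=s.\tag{15}$$

Here the map $\tau:\Omega\to\Omega$ is a function of $\xi$.

This map is nearly injective. Let $G$ be the set of sites with at least two preimages. If $S$ is fresh, so is $S\triangle G$, and the union of these two sets is $S\cup G$. By (15), (b) and (d),

$$\tfrac12(1+\|\tau^{-1}G\|)=\|\tau^{-1}(S\cup G)\|\le\|S\cup G\|+O(\eta)=\tfrac12(1+\|G\|)+O(\eta).$$

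Changing $\tau$ at $|\tau^{-1}G|-|G|$ sites makes it a permutation $\sigma_s$, again a function of $\xi$. By (c),

$$(p^+,S)\to(p,\sigma_{s(p)}^{-1}S)\qquad\text{for fresh }S.\tag{16}$$

Doing this for every generator gives a random assignment for which (16) holds at every port.

*Step 5: Counting bad sites.* Let $(s_1,\dots,s_\ell)$ be a relation with first port $p$, and put $\sigma=\sigma_{s_\ell}\cdots\sigma_{s_1}$. A permutation determined by $\xi$ maps a fresh set to a fresh set. We may therefore apply (16) backwards around the relation, obtaining $(p,S)\to(p,\sigma^{-1}S)$.

Trivially $(p,S)\to(p,S)$, so (b) and (d) give $\|\sigma^{-1}S\setminus S\|=O(\eta)$. A site not fixed by $\sigma$ belongs to $\sigma^{-1}S\setminus S$ with probability $1/4$. Hence the relation fails on an expected fraction $O(\eta)$ of the sites.

Next fix $(s,i)\in\mathcal G\times\mathbb Z_2$, and put $p=p_s$. Let $\Omega_{s,i}$ be the set of sites at which $(s,i)\in K(\omega)$. It is a function of $\xi$. On this set, $X^*$ contains $c_p(\omega)-c_{p^+}(\omega+i)$. Thus

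$$(p^+,S)\to(p,\ \Omega_{s,i}\cap(S+i)).$$

Combining this with (16), and using (b) and (d), gives

$$\|(\Omega_{s,i}\cap(S+i))\setminus\sigma_s^{-1}S\|=O(\eta).$$

A site of $\Omega_{s,i}$ with $\sigma_s\omega\ne\omega+i$ belongs to this set with probability $1/4$. So such sites also form an expected fraction $O(\eta)$.

Summing over the $r$ relations and the $2|\mathcal G|$ pairs $(s,i)$, the expected fraction of bad sites is at most $C_0m^2/t$, for an absolute integer constant $C_0$. Some value of $\xi$ gives an assignment that does at least this well.

The algorithm takes $t$ to be the least integer exceeding $\max(2m,R_0,C_0m^2/\gamma)$. By Lemma 1, the inequality $R_e(\delta)<R_0$ then implies that $M$ halts. ∎

## III. Side Information Vending Machine at Both Ends

Now let both ends act. The encoder chooses $A^n$ and $T$ from $X^n$, and the decoder chooses actions $\bar A^n$ from $T$. The S.I. is the output of a channel $P_{Y|X,A,\bar A}$, and the cost is $\Lambda(A,\bar A)$. Define $R(D,C)$ as before, and put

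$$R^{(I)}(D,C)=\min\Big\{I(X;\bar A)+\big[I(X;U|\bar A)-I(U;Y|\bar A)\big]^+\Big\}.\tag{17}$$

The minimum is over distributions $P_XP_{U,A,\bar A|X}P_{Y|X,A,\bar A}$ and estimates $\hat X(U,\bar A,Y)$ that meet the distortion and cost constraints. The support lemma, applied for each value of $\bar A$, allows $|\mathcal U|\le|\mathcal X||\mathcal A|+1$.

**Theorem 2.** *For every channel, $R(D,C)\le R^{(I)}(D,C)$. Equality holds if either*

1. *the channel makes $A$ a function of $(Y,\bar A)$, or*
2. *the channel makes $Y$ a function of $(X,A,\bar A)$.*

*Remark:* If the encoder has only one action, condition 1 holds and (17) reduces to (1). If the decoder has only one action, (17) is the hybrid coding rate $\min[I(X;U)-I(U;Y)]^+$. By Corollary 1, this rate is not always optimal, even when applied to blocks of any fixed length.

In the instances of Theorem 1, $A$ is a function of $(X,Y)$, and $Y$ is a function of $(X,A)$ and of noise that the decoder sees. So relaxing either condition in this way already makes the problem uncomputable.

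*Proof:* **Achievability:** We use a likelihood encoder [18]. For $\epsilon>0$, draw a random $\bar A$-codebook of rate $I(X;\bar A)+\epsilon$. For each of its codewords, draw a $U$-codebook of rate $I(X;U|\bar A)+\epsilon$ according to $P_{U|\bar A}$. Split it into equal bins, with a bin index of rate $[I(X;U|\bar A)-I(U;Y|\bar A)]^++2\epsilon$.

Consider an ideal experiment in which a pair of codewords is chosen uniformly, and $(X^n,A^n,Y^n)$ is generated from it by the memoryless channel $P_{X,A,Y|U,\bar A}$. By the channel coding theorem, the first index, the bin index and $Y^n$ identify the $U$-codeword with probability tending to one. The empirical distortion and cost are then within $\epsilon$ of their targets with probability tending to one.

At these codebook rates, the superposition soft covering lemma [19, Sec. VII] states that the law of $X^n$ in this experiment is within $o(1)$ of $P_X^n$ in expected total variation. The actual encoder samples the codewords and $A^n$ from their ideal conditional law given $X^n$, and sends the two indices. Its performance is therefore the same up to $o(1)$. Fixing a good realization of the codebooks and of the encoder's randomness gives a deterministic scheme.

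**Converse:** Put $U_i=(T,X^{i-1},Y^{i-1},Y_{i+1}^n)$. This variable determines $\bar A_i$, and $(U_i,Y_i)$ determines $\hat X_i$. The Markov relation $U_i-(X_i,A_i,\bar A_i)-Y_i$ holds. We have $nR\ge\sum_iI(X_i;\bar A_i)$, and also

$$nR\ge I(X^n;T,Y^n)-I(X^n;Y^n|T)\ge\sum_{i=1}^n\big[I(X_i;U_i,Y_i)-I(X_i,A_i;Y_i|\bar A_i)\big].$$

Choose $i$ uniformly and include it in $U$. Then

$$R\ge I(X;\bar A),\qquad R\ge I(X;U,Y)-I(X,A;Y|\bar A).\tag{18}$$

Append $A$ to $U$ under condition 1, and append $Y$ to $U$ under condition 2. In both cases the Markov relation and $I(X;U,Y)$ are preserved, and now $I(X,A;Y|\bar A)=I(X,U;Y|\bar A)$. The second bound in (18) becomes

$$R\ge I(X;\bar A)+I(X;U|\bar A)-I(U;Y|\bar A).$$

Together with the first bound, this gives (17). The slack in the constraints is removed by compactness. ∎

## IV. Summary and Open Questions

We have shown that the rate distortion cost function with actions at the encoder is uncomputable, for both positions of the switch. The general case left open in [1] therefore has no characterization of the kind that holds for actions at the decoder. That characterization does extend to two-sided actions when the encoder's action is visible or the channel is deterministic.

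The alphabets in Theorem 1 grow with the machine. We do not know whether the problem is uncomputable for some fixed alphabet sizes, or whether a single rational instance can have an uncomputable rate. Our distortion measure is also designed for the reduction, and the case of Hamming distortion at a positive level remains open.
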